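\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\la}{\lambda}
\newcommand{\fii}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Cheng's multiplicity bound on graphs:\\ minors and toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the classes of graphs on which Cheng's theorem on eigenvalue multiplicities has a discrete analogue. The $n$th eigenvalue of every Schr\"odinger operator on a class of connected graphs has multiplicity $O(n)$ if and only if the class excludes a minor and has toughness bounded away from zero. This follows from a structure theorem. On a graph with no $K_{h+1}$ minor, all but $O(nh^2\log h)$ dimensions of the $n$th eigenspace are built from ground states of the components left by deleting fewer than $hn$ vertices. The exponent of $h$ is optimal. In particular the multiplicity bound of Lin, Lippner, Mangoubi and Yau needs neither a surface nor a volume-growth condition, and it is linear in $n$.
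\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices. A \textit{Schr\"odinger operator} on $G$ is a real symmetric matrix $\Delta$ indexed by $V$ whose entry at $(x,y)$, for $x\neq y$, is a negative number $-w_{xy}$ if $xy\in E$ and is zero otherwise. Nothing is required of the diagonal. We list its eigenvalues as $\la_1<\la_2\leq\dots\leq\la_{|V|}$. For $2\leq n\leq |V|$ we write $\mult_n(G)$ for the largest multiplicity of $\la_n$ among all Schr\"odinger operators on $G$. A \textit{strong nodal domain} of a function $u$ is a component of the subgraph induced on $\{u>0\}$ or on $\{u<0\}$.

Cheng~\cite{Cheng} bounded the multiplicity of the $n$th eigenvalue of a closed surface in terms of $n$ and the genus, and Besson~\cite{Besson} made the bound linear. Lin, Lippner, Mangoubi and Yau~\cite{LLMY} looked for the same phenomenon on graphs. For 3-connected graphs of genus $g$ they bounded the number of strong nodal domains by $O(n+g)$. Under an additional volume-growth condition they deduced that $\mult_n(G)=O((n+g)^2)$. They also pointed out that the graphs $K_{1,N}$ and $K_{2,N}$ rule out a bound in terms of $n$ and the genus alone.

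We show that there are only two obstructions to such a bound: large clique minors, and small sets of vertices whose deletion leaves many components.

\begin{defin}
The \textit{Hadwiger number} of $G$ is the largest $h$ such that $G$ has a $K_h$ minor. Let $\comp(G-S)$ be the number of components of $G-S$, and put
\[
c_j(G)=\max_{|S|\leq j}\comp(G-S),\qquad
\tau(G)=\max_{S\neq\emptyset}\frac{\comp(G-S)}{|S|}.
\]
\end{defin}

Thus $\tau(G)\geq 1$, and $c_j(G)\leq \tau(G)j$ for $j\geq1$. Whenever $\tau(G)>1$, it is the reciprocal of Chv\'atal's toughness~\cite{Chvatal}. Given $\Delta$, the \textit{ground state} of a connected set of vertices is the positive eigenvector of the corresponding principal submatrix.

\begin{theorem}\label{structurethm}
There is an absolute constant $C$ with the following property. Let $h,n\geq2$, let $G$ have no $K_{h+1}$ minor, and let $\Delta$ be a Schr\"odinger operator on $G$. Then there are a set $S$ of at most $(h-1)(n-1)$ vertices and a subspace of the $\la_n$-eigenspace, of codimension at most $C(n-1)h^2\log h$, such that every function in the subspace vanishes on $S$ and is a multiple of the ground state on each component of $G-S$. Consequently
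\begin{align}
\mult_n(G)&\leq C(n-1)h^2\log h+c_{(h-1)(n-1)}(G)\label{fine}\\
&\leq\big(Ch^2\log h+(h-1)\tau(G)\big)(n-1).\label{coarse}
\end{align}
The right-hand side of \eqref{coarse} also bounds the number of strong nodal domains of every eigenfunction for $\la_n$.
\end{theorem}

\begin{remark}\label{examples}
The theorem gives $\mult_n(G)=O(n)$ in each of the following situations. The required bounds on $\tau$ and $c_j$ are checked in Section~\ref{conversesec}.
\begin{itemize}
\item $G$ excludes a fixed minor, and is either Hamiltonian or of bounded degree.
\item $G$ is $h$-connected and has no $K_{h+1}$ minor. Here $\mult_n(G)=O(nh^2\log h)$. The connectivity cannot be lowered, as $K_{h-1,N}$ shows.
\item $G$ is $a$-connected and has no $K_{a,b}$ minor, with $a$ and $b$ fixed. This includes all 4-connected linklessly embeddable graphs, since $K_{4,4}$ has no linkless embedding.
\item $G$ is 3-connected and has genus $g$. Here $\mult_n(G)=O(n(g+1)\log(g+2))$, with no assumption on volume growth.
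\end{itemize}
\end{remark}

The earlier bounds closest to ours all rest on the topology of a surface. Besides \cite{LLMY}, these are the results on $\la_2$ of Colin de Verdi\`ere~\cite{CdV} and van der Holst~\cite{Holst} for planar graphs, and of Lanuel, Lazarus and Pendavingh~\cite{LLP} for other surfaces. On the smooth sphere, Chen, Long and Zhang~\cite{CLZ} recently found the sharp bound $n$ for $n\geq3$. For general graphs of bounded degree, the bounds of Jiang et al.~\cite{JTYZZ} and of Ge and Liu~\cite{GeLiu} grow with the number of vertices and with the cyclomatic number, respectively. An excluded minor is known to control the \textit{size} of Laplacian eigenvalues \cite{KLPT,KSJ}, but those estimates do not bound multiplicities. We know of no published version of Cheng's theorem for a general excluded minor.

Both quantities in Theorem~\ref{structurethm} are needed, so we obtain a characterization.

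\begin{theorem}\label{characterizationthm}
Let $\cG$ be a class of connected graphs.
\begin{enumerate}
\item There is a function $f$ with $\mult_n(G)\leq f(n)$ for all $G\in\cG$ and all $n$ if and only if the Hadwiger number and each $c_j$ are bounded on $\cG$.
\item The function $f$ can be taken linear if and only if the Hadwiger number and $\tau$ are bounded on $\cG$.
\end{enumerate}
More precisely, if $G$ has Hadwiger number $h$ and $\tau=\tau(G)$, then
\[
\max\{h,\tau\}-1\ \leq\ \max_{n\geq2}\frac{\mult_n(G)}{n-1}\ \leq\ Ch^2\log h+(h-1)\tau .
\]
\end{theorem}

The coefficient $h-1$ cannot be decreased. Indeed, for $N\geq h-1$ the graph $K_{h-1,N}$ has Hadwiger number $h$ and $(h-1)\tau=N$, while minus its adjacency matrix has second eigenvalue $0$ with multiplicity $N+h-3$. The other term is optimal up to a factor $h^{o(1)}$, for all $n$ at once.

\begin{theorem}\label{sharpthm}
For every $\varepsilon>0$ there are arbitrarily large $h$ such that, for every $n\geq2$, some connected graph $G$ with no $K_{h+1}$ minor has $\tau(G)\leq6$ and $\mult_n(G)\geq h^{2-\varepsilon}(n-1)$.
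\end{theorem}

\begin{remark}
Cheng's argument makes an eigenfunction change sign many times around a point, and then uses the surface to keep the resulting sectors apart. With only an excluded minor, sectors of equal sign can be joined across one another, and this count fails. We work with the whole eigenspace instead. A basis of it maps the graph to a sphere, and we choose the basis to minimize an energy of this map. The energy is then spread thinly over the sphere. A separator argument cuts the graph into many pieces, each of which yields an eigenvalue below $\la_n$.

The map is the normalized null space representation (see \cite{LS}). Spreading and localization under radial projection are used by Lee, Oveis Gharan and Trevisan~\cite{LGT}. Our choice of basis is modelled on the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}, but the measure to be balanced now depends on the basis. Section~\ref{cutsec} adapts the separator algorithm of Plotkin, Rao and Smith~\cite{PRS}, which builds on \cite{AST}. Counting negative eigenvalues by decomposing a measure follows the approach of \cite{GNY}.
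\end{remark}

\section{Geometry of an eigenspace}\label{geometrysec}

Fix $G$, $\Delta$ and $n\geq2$. Put $M=\Delta-\la_nI$, $K=\ker M$ and $r=\dim K$. Let $p\leq n-1$ be the number of negative eigenvalues of $M$. The \textit{support} of a subspace of $K$ is the set of vertices at which some member of it is non-zero.

\begin{defin}
A subspace $K'\leq K$ is \textit{split} if each component $Y$ of the subgraph induced on its support carries a positive function $\fii_Y$ such that $u|_Y$ is a multiple of $\fii_Y$ for all $u\in K'$. Let $s\geq0$ be the largest dimension of a split subspace.
\end{defin}

For the Laplacian of a star, the whole second eigenspace is split. In this section and the next we bound $r-s$.

Regard a $k$-tuple $F=(u_1,\dots,u_k)$ of members of $K$ as a map $F:V\to\R^k$. Its \textit{energy} is
\[
\cE(F)=\sum_{xy\in E}w_{xy}\big(|F(x)|\,|F(y)|-F(x)\cdot F(y)\big)\ \geq 0 .
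\]
The energy is continuous, homogeneous of degree two, and invariant under orthogonal transformations of $\R^k$.

\begin{claim}\label{energyclaim}
Dropping coordinates of $F$ does not increase $\cE(F)$. If $\cE(F)=0$, then the coordinates of $F$ span a split subspace.
\end{claim}

\begin{proof}
If $F=(F',F'')$, then $|F(x)||F(y)|\geq|F'(x)||F'(y)|+|F''(x)||F''(y)|$ by the Cauchy--Schwarz inequality. Hence $\cE(F)\geq\cE(F')+\cE(F'')$. If $\cE(F)=0$, then $F/|F|$ takes the same value at any two adjacent vertices where $F\neq0$. So it is constant on each component $Y$ of the support, and we can take $\fii_Y=|F|$.
\end{proof}

\begin{defin}
A \textit{network} is a finite graph $H$, possibly disconnected, in which each edge $e$ has a conductance $\kappa_e>0$ and a length $\ell_e\in[0,2]$. The \textit{mass} of $e$ is $\nu_e=\kappa_e\ell_e^2$. Distances are lengths of shortest paths. The network is \textit{spread} if, for every vertex $z$, the edges with an end at distance at most $1$ from $z$ have total mass at most $1$. Its \textit{index} is the largest dimension of a space of functions on $V(H)$ on which the form
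\[
Q(\chi)=\sum_{xy\in E(H)}\Big(\kappa_{xy}\big(\chi(x)-\chi(y)\big)^2-\nu_{xy}\,\frac{\chi(x)^2+\chi(y)^2}{2}\Big)
\]
is negative definite.
\end{defin}

\begin{lemma}\label{networklemma}
If $s<r$, then some induced subgraph of $G$ carries a spread network of total mass $(r-s)/8$ and index at most $p$.
\end{lemma}

Let $H$ be the subgraph induced on the support of $K$. Take any $F:V\to\R^r$ whose coordinates form a basis of $K$, so that $F(x)\neq0$ exactly when $x\in V(H)$. We make $H$ a network by setting
\[
\theta(x)=\frac{F(x)}{|F(x)|},\qquad
\kappa_{xy}=w_{xy}|F(x)||F(y)|,\qquad
\ell_{xy}=|\theta(x)-\theta(y)| .
\]
Since $\theta(x)\cdot\theta(y)=1-\ell_{xy}^2/2$, the total mass is $2\cE(F)$. For $x\in V(H)$ and $v\in\R^r$ put
\[
\mu(x)=\frac12\sum_{y:\,xy\in E(H)}\nu_{xy},\qquad
\Gamma(v)=\sum_{xy\in E(H)}\kappa_{xy}\big(v\cdot\theta(x)-v\cdot\theta(y)\big)^2 .
\]

\begin{claim}\label{identityclaim}
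This network has index at most $p$, and $\Gamma(v)=\sum_x\mu(x)(v\cdot\theta(x))^2$ for every $v$.
\end{claim}

\begin{proof}
Let $x\in V(H)$. The eigenvalue equation says $M_{xx}F(x)=\sum_yw_{xy}F(y)$. Taking the scalar product with $F(x)$ gives
\[
M_{xx}|F(x)|^2=\sum_{y:\,xy\in E(H)}\kappa_{xy}\ -\ \mu(x).
\]
For a function $\chi$ on $V(H)$ let $f=\chi|F|$, extended by zero to $V$. Then
\[
(f,Mf)=\sum_{x\in V(H)}M_{xx}|F(x)|^2\chi(x)^2-2\sum_{xy\in E(H)}\kappa_{xy}\chi(x)\chi(y)=Q(\chi).
\]
The map $\chi\mapsto f$ is linear and injective, so the index is at most $p$. For $\chi=v\cdot\theta$ we have $f=v\cdot F\in K$. Hence $Q(\chi)=0$, which is the second assertion.
\end{proof}

The quadratic form $\Gamma$ has trace $2\cE(F)$. The next claim is the key step. It says that, for a suitable basis, no direction carries much more than its share of this trace.

\begin{claim}\label{balanceclaim}
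If $s<r$, then $F$ can be chosen so that $\Gamma(v)\leq2\cE(F)/(r-s)$ for every unit vector $v$.
\end{claim}

\begin{proof}
Let $\alpha$ be the minimum of $\cE$ over all orthonormal $(s+1)$-tuples in $K$. It is attained by compactness, and it is positive by Claim~\ref{energyclaim} and the definition of $s$. Let $F_0$ be an orthonormal basis of $K$, and choose $T\geq1$ with $T^2\alpha>\cE(F_0)$. Consider the compact set of $r\times r$ matrices
\[
\cA=\{A:\ |\det A|=1,\ \|A\|\leq T\},
\]
where $\|\cdot\|$ is the operator norm. Choose $A\in\cA$ minimizing $\cE(AF_0)$, and put $F=AF_0$. As $I\in\cA$, we have $\cE(F)\leq\cE(F_0)$.

Multiplying $A$ on the left by an orthogonal matrix, we may assume that $A=\diag(a_1,\dots,a_r)O$, with $O$ orthogonal and $T\geq a_1\geq\dots\geq a_r>0$. Then $F=(a_1u_1,\dots,a_ru_r)$ for an orthonormal basis $u_1,\dots,u_r$ of $K$. If $a_{s+1}=T$, then Claim~\ref{energyclaim} gives
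\[
\cE(F)\geq\cE(Tu_1,\dots,Tu_{s+1})\geq T^2\alpha>\cE(F_0),
\]
which is impossible. So $a_i<T$ for all $i>s$.

The function $B\mapsto\cE(BF)$ is smooth on invertible matrices, because only edges of $H$ contribute to it and $BF$ does not vanish on $V(H)$. At $B=I$, in the direction $vv^{\top}$, the derivative of $|BF(x)|$ is $|F(x)|(v\cdot\theta(x))^2$. The derivative of $BF(x)\cdot BF(y)$ is $2(v\cdot F(x))(v\cdot F(y))$. Therefore the derivative of $\cE(BF)$ in this direction is exactly $\Gamma(v)$.

Let $b_1,\dots,b_r$ be the standard basis of $\R^r$. Take $i>s$ and a unit vector $v$, and for $t\geq0$ put
\[
B_t=\big(I+(e^{-t}-1)vv^{\top}\big)\big(I+(e^{t}-1)b_ib_i^{\top}\big).
\]
Then $\det B_t=1$. The second factor replaces $a_i$ by $e^ta_i$, and the first has norm at most $1$. Thus $B_tA\in\cA$ for small $t\geq0$. Differentiating at $t=0$ and using minimality, we get $\Gamma(b_i)-\Gamma(v)\geq0$. Summing over $i>s$ gives
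\[
(r-s)\Gamma(v)\leq\sum_{i=1}^r\Gamma(b_i)=2\cE(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{networklemma}]
Take $F$ from Claim~\ref{balanceclaim}. Its energy is positive, since $K$ is not split. Multiplying $F$ by a constant, we arrange that the total mass $2\cE(F)$ equals $(r-s)/8$. Then $\Gamma(v)\leq1/8$ for every unit vector $v$.

Let $X$ be the set of vertices at distance at most $1$ from a vertex $z$. For $x\in X$ we have $|\theta(x)-\theta(z)|\leq1$, and hence $\theta(x)\cdot\theta(z)\geq1/2$. By Claim~\ref{identityclaim},
\[
\frac14\sum_{x\in X}\mu(x)\leq\Gamma(\theta(z))\leq\frac18 .
\]
The edges with an end in $X$ have mass at most $2\sum_{x\in X}\mu(x)\leq1$, so the network is spread. Its index is at most $p$ by Claim~\ref{identityclaim}.
\end{proof}

\section{Cutting a network}\label{cutsec}

We now show that a spread network of large mass has either a large index or a large clique minor. Fix $h\geq2$. Logarithms are natural.

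For a set $U$ of vertices of a network $H$, let $\nu(U)$ be the mass of the edges with both ends in $U$. Let $d_U$ be the distance in the induced network $H[U]$. If $H$ is spread, then so is $H[U]$, because distances can only increase.

Given a function $\sigma$ on the vertices, call an edge \textit{clean} if $\sigma=1$ at both of its ends or $\sigma=-1$ at both of its ends. Call it \textit{dirty} otherwise.

\begin{lemma}\label{separatorlemma}
Let $H$ be a spread network with no $K_{h+1}$ minor and total mass $m\geq3$. Suppose that $0<\eta\leq1/24$ and $16h^2\log m\leq\eta^2m$. Then there is a function $\sigma:V(H)\to[-1,1]$ such that
\begin{enumerate}
\item $|\sigma(x)-\sigma(y)|\leq4\ell_{xy}$ for every edge $xy$;
\item the dirty edges have total mass at most $2\eta m$;
\item $\nu(\{\sigma\geq0\})\leq3m/4$ and $\nu(\{\sigma<0\})\leq3m/4$.
\end{enumerate}
\end{lemma}

For $X\subseteq U\subseteq V(H)$, the \textit{collar} $\col_U(X)$ is the set of edges of $H[U]$ that have an end at $d_U$-distance at most $1/2$ from $X$. It contains every edge of $H[U]$ meeting $X$. We say that a non-empty set $X\subseteq U$ is \textit{detachable} from $U$ if $\nu(X)\leq\nu(U)/2$ and its collar has mass at most $(1+\eta)\nu(X)$.

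\begin{claim}\label{pathclaim}
In the setting of the lemma, suppose that $\nu(U)\geq1$ and no set is detachable from $U$. Then any two vertices of $U$ are joined by a path in $H[U]$ whose vertex set has a collar of mass at most $16\eta^{-1}\log m$.
\end{claim}

\begin{proof}
The graph $H[U]$ is connected, since otherwise a component of least mass would be detachable. For $x\in U$ and $t\geq0$ put
\[
I_x(t)=\nu\big(\{y\in U:\ d_U(x,y)\leq t\}\big).
\]
Edges have length at most $2$. So the collar of the ball of radius $t$ about $x$ lies inside the ball of radius $t+5/2$. As balls are not detachable,
\[
I_x(t+3)\geq(1+\eta)I_x(t)\qquad\text{whenever }I_x(t)\leq\nu(U)/2 .
\]
Let $t_x$ be the least $t\geq0$ with $I_x(t)\geq1$, and let $J=\lceil\log m/\log(1+\eta)\rceil$. Then $I_x(t_x+3J)>\nu(U)/2$, since otherwise $J$ applications of the last inequality would give $I_x(t_x+3J)\geq m$. Two balls that each contain more than half of the mass must meet. Hence, for all $x,y\in U$,
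\[
d_U(x,y)\leq t_x+t_y+6J .
\]

Take a shortest path from $x$ to $y$ in $H[U]$. If it has vertices $z$ with $d_U(x,z)\leq t_x-3$, then their collar lies in the ball of radius $t_x-1/2$ about $x$, and so has mass less than $1$. The same holds for the vertices with $d_U(y,z)\leq t_y-3$.

For the remaining vertices $z$ of the path, the numbers $d_U(x,z)$ lie in an interval of length $6J+6$. Divide it into $12J+12$ intervals of length $1/2$. Vertices of the path that belong to the same interval are within distance $1/2$ of one another. Every edge in their collar therefore has an end within distance $1$ of one fixed vertex, and this collar has mass at most $1$. Altogether the collar of the path has mass at most $12J+14$. This is at most $16\eta^{-1}\log m$, because $\eta\leq1/24$ and $\log m\geq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{separatorlemma}]
We shrink a set $U$, starting from $U=V(H)$. Along with it we keep a family $\cB$, initially empty, of disjoint connected subsets of $V(H)\setminus U$. The members of $\cB$ will be pairwise adjacent, and each will have a neighbor in $U$. In particular $|\cB|\leq h$ at all times. As long as $\nu(U)>3m/4$ we make one of the following steps.
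\begin{itemize}
\item[(A)] If some set $X$ is detachable from $U$, remove it from $U$.
\item[(B)] Otherwise choose a vertex $z\in U$, and for each member of $\cB$ choose a neighbor of it in $U$. Join $z$ to these neighbors by paths from Claim~\ref{pathclaim}. Let $X$ be the set of vertices on these paths, with $X=\{z\}$ if $\cB$ is empty. Remove $X$ from $U$ and add it to $\cB$.
\end{itemize}
After either step, discard the members of $\cB$ that no longer have a neighbor in $U$. The stated properties of $\cB$ are preserved. The set $X$ in step (B) is a union of at most $h$ paths, so the mass of $\col_U(X)$ is at most
\begin{equation}\label{branchcost}
16h\eta^{-1}\log m\leq\eta m/h .
\end{equation}

Every step removes a vertex, so the process stops. From now on $U$ and $\cB$ denote their final values. A step lowers the mass of the current set by at most the mass of the collar of $X$. Hence a last step of type (A) leaves mass at least $\frac{1-\eta}{2}\cdot\frac34m$, and a last step of type (B) leaves mass at least $(\frac34-\eta)m$. In both cases
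\begin{equation}\label{finalmass}
m/3\leq\nu(U)\leq3m/4 .
\end{equation}

Let $\rho(x)\in[0,\infty]$ be the distance in $H$ from $x$ to $V(H)\setminus U$, and define
\[
\sigma(x)=\min\{1,\ 4\rho(x)-1\}.
\]
Property 1 is clear. A dirty edge has an end with $\sigma>-1$, which lies in $U$, and it has an end with $\rho<1/2$. So for each dirty edge $e$ there is a vertex $z\notin U$ of one of two kinds. Either $e$ joins $z$ to $U$, or $e$ lies in $U$ and a path of length less than $1/2$ leads from an end of $e$ to $z$, with all its other vertices in $U$. In both cases $z$ has a neighbor in $U$.

The vertex $z$ was removed at some step, as part of a set $X$, from the set $U'$ that was current at the time. Since $U\cup\{z\}\subseteq U'$, the edge $e$ belongs to $\col_{U'}(X)$. It does not lie inside $X$, as it has an end in $U$.

If that step was of type (A), the edges of $\col_{U'}(X)$ that do not lie inside $X$ have mass at most $\eta\nu(X)$. The removed sets are disjoint, so all steps of type (A) together account for mass at most $\eta m$. If the step was of type (B), then $X$ has a neighbor in the final set $U$. It was therefore never discarded, and it is one of the at most $h$ members of $\cB$. By \eqref{branchcost} these steps account for mass at most $\eta m$ as well. This proves property 2.

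Finally, $\{\sigma\geq0\}\subseteq U$. An edge inside $\{\sigma<0\}$ either does not lie inside $U$, or lies inside $U$ and has an end with $\rho<1/2$. The argument just given bounds the mass of all edges of the latter kind, clean or dirty, together with the dirty edges, by $2\eta m$. By \eqref{finalmass},
\[
\nu(\{\sigma<0\})\leq\tfrac23m+2\eta m\leq\tfrac34m ,
\]
and property 3 follows.
\end{proof}

\begin{lemma}\label{indexlemma}
Put $m_0=10^{10}h^2\log h$. A spread network $H$ with no $K_{h+1}$ minor and total mass $m$ has index at least $m/(2m_0)$.
\end{lemma}

\begin{proof}
Let $\delta=1/2000$, and note that $16h^2\log m_0\leq\delta^2m_0$. We divide $V(H)$ recursively. Whenever a part $W$ has $\nu(W)>m_0$, we apply Lemma~\ref{separatorlemma} to $H[W]$ with
\[
\eta_W=\delta\big(m_0/\nu(W)\big)^{1/4}.
\]
This is allowed. Indeed $\eta_W^2\nu(W)=\delta^2\sqrt{m_0\nu(W)}$, and $\sqrt t/\log t$ is increasing for $t\geq m_0$. We obtain a function $\sigma_W$ on $W$, and we replace $W$ by the two parts $\{\sigma_W\geq0\}$ and $\{\sigma_W<0\}$. The process ends with a partition $P_1,\dots,P_k$ of $V(H)$ in which $\nu(P_j)\leq m_0$ for all $j$.

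Call an edge \textit{bad} if it is dirty for some $\sigma_W$ with $W$ containing both of its ends, and \textit{good} otherwise. The divided parts that contain a given edge form a chain. Their masses exceed $m_0$ and drop by a factor of at least $4/3$ at each step. So the numbers $\eta_W$ along the chain add up to at most $\delta\sum_{i\geq0}(3/4)^{i/4}\leq15\delta$. Consequently the bad edges have total mass at most
\begin{equation}\label{badmass}
\sum_W2\eta_W\nu(W)=2\sum_e\nu_e\sum_{W\supseteq e}\eta_W\leq30\delta m .
\end{equation}

Let $\psi(x)$ be the minimum of $|\sigma_W(x)|$ over the divided parts $W$ containing $x$, with $\psi(x)=1$ if there are none. An edge $xy$ is in one of three situations.
\begin{itemize}
\item It is good. Then $x$ and $y$ lie in the same $P_j$, and $\psi(x)=\psi(y)=1$.
\item It is bad and lies in one $P_j$. Then $x$ and $y$ belong to the same divided parts, so $|\psi(x)-\psi(y)|\leq4\ell_{xy}$.
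\item It is bad and its ends were separated by some $\sigma_W$. Then
\[
\psi(x)+\psi(y)\leq|\sigma_W(x)|+|\sigma_W(y)|=|\sigma_W(x)-\sigma_W(y)|\leq4\ell_{xy}.
\]
\end{itemize}

Let $\gamma_j$ be the mass of the good edges in $P_j$, and let $\beta_j$ be the mass of the bad edges with at least one end in $P_j$. For real numbers $a_1,\dots,a_k$ consider the function $\chi$ equal to $a_j\psi$ on $P_j$. A good edge $e$ in $P_j$ contributes $-a_j^2\nu_e$ to $Q(\chi)$. A bad edge $e$ with ends in $P_i$ and $P_j$, where possibly $i=j$, contributes at most
\[
\kappa_e(4\ell_e)^2\max\{a_i^2,a_j^2\}=16\nu_e\max\{a_i^2,a_j^2\}.
\]
Therefore
\begin{equation}\label{diagonal}
Q(\chi)\leq-\sum_ja_j^2(\gamma_j-16\beta_j).
\end{equation}
By \eqref{badmass},
\[
\sum_j(\gamma_j-16\beta_j)\geq(1-30\delta-16\cdot60\delta)m\geq m/2 .
\]
Each term of this sum is at most $m_0$, so at least $m/(2m_0)$ of the terms are positive. For these $j$ the functions $\psi1_{P_j}$ are non-zero and have disjoint supports. By \eqref{diagonal}, $Q$ is negative definite on their span.
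\end{proof}

\section{Proof of Theorem~\ref{structurethm}}\label{proofsec}

We return to the notation of Section~\ref{geometrysec}, and assume that $G$ has no $K_{h+1}$ minor. Lemmas~\ref{networklemma} and~\ref{indexlemma} give
\begin{equation}\label{codim}
r-s\leq16m_0\,p .
\end{equation}
If $s=0$, we take $S=\emptyset$ and the zero subspace. Otherwise fix a split subspace $K'$ of dimension $s$, and let $Z$ be the complement of its support. Extend the function $\fii_Y$ of each component $Y$ of $G-Z$ by zero to $V$.

Some $u\in K'$ is a non-zero multiple of $\fii_Y$ on $Y$, and $u$ vanishes on $Z$. Since $Mu=0$, the function $M\fii_Y$ vanishes on $Y$. Thus $\fii_Y$ is the ground state of $Y$, and $M\fii_Y$ is supported in $Z$. For $z\in Z$ we have
\[
(M\fii_Y)(z)=-\sum_{y\in Y:\,zy\in E}w_{zy}\fii_Y(y).
\]
Hence the support of $M\fii_Y$ is exactly the set $N(Y)\subseteq Z$ of vertices outside $Y$ with a neighbor in $Y$.

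\begin{claim}\label{rankclaim}
The functions $M\fii_Y$ span a space of dimension at most $p$.
\end{claim}

\begin{proof}
Suppose that $p+1$ of them are independent. Some non-trivial combination $f$ of the corresponding $\fii_Y$ is orthogonal to all eigenvectors of $M$ with negative eigenvalue. We have $(f,Mf)=0$, since $f$ vanishes on $Z$ and $Mf$ is supported in $Z$. These two facts force $Mf=0$, contrary to independence.
\end{proof}

Call $Y$ \textit{narrow} if $|N(Y)|\leq h-1$, and \textit{wide} otherwise. To count the wide components we use the theorem of Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}: there is a number $D=O(h\sqrt{\log h})$ such that a simple graph with $k$ vertices and no $K_{h+1}$ minor has at most $Dk$ edges. We may assume $D\geq1$. The following contraction argument is standard.

\begin{claim}\label{contractclaim}
Let $X\subseteq V$, and let $\cY$ be a family of components of $G-X$.
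\begin{enumerate}
\item If every member of $\cY$ has at least $h$ neighbors in $X$, then $|\cY|\leq D|X|$.
\item If $G$ has no $K_{a,b}$ minor and every member of $\cY$ has at least $a$ neighbors in $X$, then $|\cY|\leq\big(D+(b-1)(2D)^{a-1}\big)|X|$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with the edgeless graph $L$ on $X$ and go through the members of $\cY$. If the current member has two neighbors that are not yet adjacent in $L$, use it to join them. Then $L$ is a minor of $G$, so at most $D|X|$ members are used. The neighbors of an unused member form a clique in $L$.

In the first case such a clique, together with the unused member, would give a $K_{h+1}$ minor. So all members are used. In the second case each unused member is adjacent to all vertices of some $a$-clique of $L$, and each $a$-clique serves at most $b-1$ members. Every non-empty subgraph of $L$ has a vertex of degree at most $2D$. Deleting such vertices one at a time shows that $L$ has at most $(2D)^{a-1}|X|$ cliques of size $a$.
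\end{proof}

The next step follows the greedy selection of nodes in \cite[Section 2]{LLMY}.

\begin{claim}\label{wideclaim}
There are at most $D(D+1)p$ wide components.
\end{claim}

\begin{proof}
Let $\cY$ be any non-empty family of wide components, and let $X$ be the union of the sets $N(Y)$ for $Y\in\cY$. By Claim~\ref{contractclaim}, $|\cY|\leq D|X|$. The bipartite graph of adjacencies between $X$ and $\cY$ is a minor of $G$, so it has at most $D(|X|+|\cY|)\leq D(D+1)|X|$ edges. Hence some $z\in X$ is adjacent to at least one and at most $D(D+1)$ members of $\cY$.

Start with the family of all wide components. Choose such a vertex $z_1$ and a member $Y_1$ adjacent to it, and delete all members adjacent to $z_1$. Repeat until the family is empty, say after $k$ rounds. Then $(M\fii_{Y_i})(z_i)\neq0$, while $(M\fii_{Y_i})(z_j)=0$ for $j<i$. So the functions $M\fii_{Y_i}$ are independent, and $k\leq p$ by Claim~\ref{rankclaim}. Each round deletes at most $D(D+1)$ members.
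\end{proof}

Among the functions $M\fii_Y$ with $Y$ narrow, choose a basis of their span, and let $S$ be the union of the supports of the basis elements. By Claim~\ref{rankclaim}, $|S|\leq(h-1)p$. Every narrow $Y$ has $N(Y)\subseteq S$. Since $S\subseteq Z$, it follows that $Y$ is a component of $G-S$.

Let $K''$ consist of the members of $K'$ that vanish on all wide components. Each wide component imposes one linear condition on $K'$. By \eqref{codim} and Claim~\ref{wideclaim}, the codimension of $K''$ in $K$ is at most
\[
\big(16m_0+D(D+1)\big)p=O(h^2\log h)\,p .
\]
A member of $K''$ is a combination of ground states of narrow components. As $p\leq n-1$, this proves the first assertion of the theorem. Moreover $\dim K''\leq\comp(G-S)$, which gives \eqref{fine} and \eqref{coarse}.

By the discrete nodal domain theorem of Davies, Gladwell, Leydold and Stadler~\cite{Davies}, an eigenfunction has at most $p+r$ strong nodal domains when its eigenvalue has multiplicity $r$ and there are $p$ smaller eigenvalues. The last assertion follows after enlarging $C$. \qed

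\section{Proof of Theorem~\ref{characterizationthm}}\label{conversesec}

The upper bound and the two ``if'' statements follow from Theorem~\ref{structurethm}. For the rest we need two lower bounds.

The first is due to Colin de Verdi\`ere~\cite{CdV}; see also \cite{HLS}. His invariant is minor monotone and equals $h-1$ on $K_h$. So a connected graph with a $K_h$ minor has a Schr\"odinger operator with exactly one negative eigenvalue and a kernel of dimension at least $h-1$. In other words,
\begin{equation}\label{cliquebound}
\mult_2(G)\geq h-1 .
\end{equation}

\begin{claim}\label{toughclaim}
For $2\leq n\leq|V|$ we have $\mult_n(G)\geq c_{n-1}(G)-(n-1)$.
\end{claim}

\begin{proof}
Let $|S|\leq n-1$ and $c=\comp(G-S)$. We may assume that $c\geq n$. Take $w_{xy}=1$ on all edges. Choose the diagonal so that the principal submatrix of each component of $G-S$ is the Laplacian of that component. On $S$ the diagonal is arbitrary.

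The quadratic form of $\Delta$ is non-negative on the functions vanishing on $S$, so $\la_n\geq0$. It is zero on the $c$-dimensional space of functions that vanish on $S$ and are constant on each component, so $\la_n\leq\la_c\leq0$. A function $f$ in this space satisfies $\Delta f=0$ outside $S$, and the equations on $S$ are $|S|$ linear conditions. Thus $\la_n=0$ has multiplicity at least $c-|S|$.
\end{proof}

Suppose that $\mult_n(G)\leq f(n)$ on $\cG$. By \eqref{cliquebound} the Hadwiger number is at most $f(2)+1$. By Claim~\ref{toughclaim}, $c_j(G)\leq f(j+1)+j$ whenever $|V|>j$, and otherwise $c_j(G)\leq j$. This proves the first part.

Next let $S$ attain the maximum in the definition of $\tau(G)$, and put $n=|S|+1$. Claim~\ref{toughclaim} gives $\mult_n(G)\geq(\tau(G)-1)(n-1)$. Together with \eqref{cliquebound}, this proves the displayed lower bound in the theorem, and hence the second part. \qed

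\begin{remark}
We check the cases listed in Remark~\ref{examples}. Deleting $j\geq1$ vertices from a Hamiltonian cycle leaves at most $j$ arcs, so Hamiltonian graphs have $\tau=1$. Every component of $G-S$ has a neighbor in $S$ when $S\neq\emptyset$, so $\tau$ is at most the maximum degree.

If $G$ is $a$-connected and $G-S$ is disconnected, then every component has at least $a$ neighbors in $S$. Claim~\ref{contractclaim} therefore gives $\tau\leq D$ in the second case of the remark. In the third case it bounds $\tau$ in terms of $a$ and $b$, since $G$ has no $K_{a+b}$ minor.

Finally let $G$ be 3-connected of genus $g$, and let $G-S$ have $c\geq2$ components. Contract each of them, and apply Euler's formula to the bipartite graph between the resulting vertices and $S$. This gives $3c\leq2(c+|S|)+4g-4$. Hence $c_j(G)\leq2j+4g$ for $j\geq1$. Euler's formula also shows that the Hadwiger number is $O(\sqrt{g+1})$, and \eqref{fine} gives the stated bound.
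\end{remark}

\section{Proof of Theorem~\ref{sharpthm}}

We use the Wenger graphs, whose spectrum was found by Cioab\u{a}, Lazebnik and Li~\cite{CLL}. We include the short part of their computation that we need.

Fix an integer $k>2/\varepsilon$ and take a prime $q\geq4k$. Let $W$ be the incidence graph between the points of $\F_q^{k+1}$ and the affine lines with directions $(1,z,\dots,z^k)$, $z\in\F_q$. It is bipartite and $q$-regular, and has $q^{k+2}$ edges. So it has no $K_{h+1}$ minor for $h=\lceil\sqrt{2q^{k+2}}\,\rceil$. Let $A$ be its adjacency matrix.

\begin{claim}
The largest eigenvalue of $A$ is $q$ and is simple. The second largest is $\sqrt{kq}$, with multiplicity $r=(q-1)\binom qk$. Moreover $W$ is connected and $\tau(W)\leq4$.
\end{claim}

\begin{proof}
On functions of the points, $A^2$ acts by summing over all $q$ lines through a point. The additive character indexed by $\xi\in\F_q^{k+1}$ is an eigenfunction. Its eigenvalue is $q$ times the number of roots in $\F_q$ of $\xi_0+\xi_1z+\dots+\xi_kz^k$. This is $q^2$ for $\xi=0$ and at most $kq$ otherwise, and it equals $kq$ for exactly $(q-1)\binom qk$ vectors $\xi$. The positive eigenvalues of $A$ are the square roots of the positive numbers in this list, with the same multiplicities. As $W$ is regular and $q$ is simple, $W$ is connected.

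Since $\sqrt{kq}\leq q/2$, the Laplacian $qI-A$ has spectral gap at least $q/2$. Testing it on the indicator function of a non-empty proper subset $X$ of $V(W)$, we see that at least
\[
\frac q2\,|X|\Big(1-\frac{|X|}{|V(W)|}\Big)\geq\frac q4
\]
edges leave $X$. So each component of $W-S$ sends at least $q/4$ edges to $S$, which receives at most $q|S|$ edges in all.
\end{proof}

For fixed $k$ and large $q$, the number $r$ has order $q^{k+1}$, while $h^{2-\varepsilon}$ has order $q^{(k+2)(1-\varepsilon/2)}$. By the choice of $k$ we have $r\geq2$ and $r-1\geq h^{2-\varepsilon}$ for all large $q$.

Given $n\geq2$, arrange $n-1$ copies of $W$ in a row and join consecutive copies by one edge each. The new edges are bridges, so the resulting graph $G$ still has no $K_{h+1}$ minor. Let $S\subseteq V(G)$ be non-empty. At most $4|S|$ components of $G-S$ meet a copy that contains a vertex of $S$. Each of the other components is a maximal run of consecutive untouched copies, and there are at most $|S|+1$ such runs. Hence $\tau(G)\leq6$.

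Let $\Delta$ be the direct sum of the matrices $\sqrt{kq}\,I-A$ on the copies, plus the matrix of the form $\sum(f(x)-f(y))^2$, summed over the $n-2$ new edges $xy$. This is a Schr\"odinger operator on $G$. Each copy has one negative eigenvalue and the added form is non-negative, so $\la_n\geq0$. The kernel of $\Delta$ contains every function in the kernel of the direct sum that takes equal values at the two ends of each new edge. Its dimension is therefore at least
\[
(n-1)r-(n-2)=(n-1)(r-1)+1\geq n .
\]
It follows that $\la_n=0$, with multiplicity at least $h^{2-\varepsilon}(n-1)$. \qed

\end{document}
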